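\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,lmodern}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ca}{\mathsf{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Co}{\mathcal{I}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hz}{\hat z}
\newcommand{\hr}{\hat\rho}
\newcommand{\ta}{\widetilde\alpha}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

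\title[A logarithmic Sobolev inequality for the complex Ginibre log-gas]
{A nearly dimension-free logarithmic Sobolev inequality\\for the complex Ginibre log-gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We prove that the complex Ginibre log-gas with $n$ particles satisfies, for
  all symmetric observables, a logarithmic Sobolev inequality with constant at
  most $C(\log n)^3$. This settles a problem of Chafa\"i up to a
  polylogarithmic factor. As a consequence, the unlabeled Langevin dynamics
  mixes in time $O((\log n)^4)$ from every configuration of polynomially
  bounded energy, whereas the spectral gap gives a time of order $n^2$ from
  a configuration far from equilibrium. The energy is not semiconvex and the
  coupling is not weak. The proof rests on a symmetry of free fermions
  under complex conjugation, which shows that a real observable with small
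  Dirichlet energy creates few excitations, including at the edge of the
  droplet. The long-range field of these excitations is controlled by a
  logarithmic Sobolev inequality for the circular law, which we prove with its
  optimal constant.
\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction and main result}

This article is about the decay of entropy for the complex Ginibre log-gas,
the probability measure on $\C^n\equiv\R^{2n}$ defined by
\begin{equation}
  \mathrm{d}\mu_n=\varphi_n(z)\dd z,\qquad
  \varphi_n(z)\propto\e^{-n|z|^2}|V_n(z)|^2,\qquad
  V_n(z)=\prod_{j<k}(z_k-z_j).
\end{equation}
It is the law of the spectrum of a complex Gaussian matrix, and also the planar
Coulomb gas at its determinantal temperature. We use the notation of
\citet{Chafai}. Thus $\C^n_{\neq}$ is the set of points with distinct
coordinates, a function is \emph{symmetric} if it is invariant under
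permutations of the particles, and $H^1_{\R}(\mu_n)$ is the completion of
$\mathcal{C}^\infty_c(\C^n,\R)$ for the norm of $f$ and $\nabla f$ in
$L^2(\mu_n)$. We set
\[
  \En_{\mu_n}(f,f)=\frac1n\int|\nabla f|^2\dd\mu_n
  \quad\text{and}\quad
  \Ent_{\mu_n}(f^2)=\int f^2\log\frac{f^2}{\int f^2\dd\mu_n}\dd\mu_n.
\]
\citet[Th.~1.1]{Chafai} and \citet{Suzuki} proved independently the optimal
Poincar\'e inequality
\begin{equation}\label{eq:poincare}
  \Var_{\mu_n}(f)\leq\tfrac12\En_{\mu_n}(f,f)
  \quad\text{for all symmetric }f\in H^1_{\R}(\mu_n).
\end{equation}
Let $C_n$ be the best constant in the logarithmic Sobolev inequality
$\Ent_{\mu_n}(f^2)\leq C_n\En_{\mu_n}(f,f)$ for the same class of functions.
Since \eqref{eq:poincare} is optimal, linearization gives $C_n\geq1$.
\citet[Problem~1.11]{Chafai} asks how $C_n$ depends on $n$, and whether it is
equal to $1$.

\subsection{Main result}

\begin{theorem}[Logarithmic Sobolev inequality]\label{th:main}
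  There is a universal constant $C$ such that for all $n\geq2$ and all
  symmetric $f\in H^1_{\R}(\mu_n)$,
  \begin{equation}
    \Ent_{\mu_n}(f^2)\leq C(\log n)^3\,\En_{\mu_n}(f,f).
  \end{equation}
  In other words, $1\leq C_n\leq C(\log n)^3$.
\end{theorem}

Theorem \ref{th:main} does not decide whether $C_n$ is bounded. It does exclude
any polynomial growth, and we know of no earlier bound on the growth of $C_n$.
Symmetry is necessary, since without it the Poincar\'e constant is already at
least $(n+1)/4$, see \citet{Chafai}.

The proof is given in Section \ref{se:main}. We regard $fV_n$ as the wave
function of $n$ fermions in a magnetic field. The Dirichlet energy of $f$
measures the occupation of the higher Landau levels, but it does not see the
excitations of the edge, which stay in the lowest level. Our first observation
is that, for real $f$, the former control the latter (Lemma \ref{le:conj}).
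It follows that a configuration drawn from $f^2\mu_n$ is obtained from a nearly
optimal one by moving few particles, and that the entropy is essentially at
most the energy of this move (Lemma \ref{le:entropy}). A move of $K$ particles can cost an
energy of order $K^2$, and this is the second difficulty. We show that a costly
move produces a comparable restoring force, even if it opens holes or creates
dense clusters.

Let us describe the closest earlier work. For the Ginibre gas,
\citet[Th.~1.12]{Chafai} obtains the constant $1$ for symmetric functions of
the moduli, which behave as independent variables. For general functions he
obtains an inequality whose Dirichlet form is weighted by eigenvector overlaps.
The analogous gas on the real line is log-concave after ordering, and its
optimal constant is found by \citet{ChafaiLehec}. In the plane,
\citet{BolleyChafaiFontbona} prove a Poincar\'e inequality for fixed $n$.
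Logarithmic Sobolev inequalities uniform in $n$ are proved by
\citet{Rosenzweig} when the exponent of $|V_n|$ is of order $1/n$, and by
\citet{GuillinLiuNectouxWu} on the torus under a condition on the coupling. The
Vandermonde transform and the use of complex conjugation come from
\citet{Chafai} and \citet{Suzuki}. Lemma \ref{le:conj} extends their
orthogonality lemma from the lowest level to all levels. The other borrowed
tools are credited where they are used.

\subsection{Circular law}

For a compactly supported signed measure $m$ on $\C$, we write
\[
  \Ca m(y)=\int\frac{\mathrm{d}m(y')}{y-y'}
  \quad\text{and}\quad
  \Co(m)=-\iint\log|y-y'|\dd m(y)\dd m(y')
\]
for its Cauchy transform and its logarithmic energy. The following inequality
is the macroscopic form of the statement $C_n=1$. Its left-hand side is the
large deviation rate function of $\mu_n$, which vanishes at the circular law,
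and its right-hand side is the mean square force.

\begin{theorem}[Optimal logarithmic Sobolev inequality for the circular law]
  \label{th:free}
  For every compactly supported probability measure $m$ on $\C$ with bounded
  density,
  \begin{equation}\label{eq:free}
    \int|y|^2\dd m+\Co(m)-\frac34\leq\int|\bar y-\Ca m(y)|^2\dd m(y).
  \end{equation}
  Equality holds for all translates of the elliptic laws, which are the images
  of the uniform law on the unit disc by $y\mapsto y+\tau\bar y$, $|\tau|<1$.
\end{theorem}

The proof is given in Section \ref{se:free} and is independent of the rest of
the article. No lower bound on the density is assumed, and this matters for
Theorem \ref{th:main}. On the line and on the circle, the analogue of
\eqref{eq:free} is the free logarithmic Sobolev inequality, see
\citet{Voiculescu}, \citet{Biane}, and \citet{HiaiPetzUeda}. On the torus, a
related Polyak--\L{}ojasiewicz inequality for nearly uniform targets is due to
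Chodron de Courcel and Rosenzweig, see the account in
\citet{RosenzweigSlepcevWang}.

\subsection{Linear statistics}

Let $g:\C\to\R^k$ be Lipschitz. By the chain rule and Theorem \ref{th:main},
the law of $g(z_1)+\cdots+g(z_n)$ under $\mu_n$ satisfies a logarithmic Sobolev
inequality for the Euclidean gradient, with constant
$C(\log n)^3\|g\|_{\mathrm{Lip}}^2$, whatever the value of $k$.

\subsection{Dynamics}

Consider the Langevin process associated with $\En_{\mu_n}$,
\begin{equation}\label{eq:sde}
  \mathrm{d}Z^j_t=\sqrt{\frac2n}\dd B^j_t-2Z^j_t\dd t
  +\frac2n\sum_{l\neq j}\frac{Z^j_t-Z^l_t}{|Z^j_t-Z^l_t|^2}\dd t,
  \qquad 1\leq j\leq n,
\end{equation}
where the $B^j$ are independent standard planar Brownian motions. It is well
posed from every point of $\C^n_{\neq}$ and never leaves this set, see
\citet{BolleyChafaiFontbona}. Its spectral gap on symmetric functions is $2$.
Let $\nu^z_t$ be the law of $Z_t$ with uniformly permuted labels, when $Z_0=z$.

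\begin{corollary}[Polylogarithmic mixing]\label{co:mixing}
  For all $n\geq2$, $z\in\C^n_{\neq}$, and $t\geq1$,
  \begin{equation}
    2\|\nu^z_t-\mu_n\|_{\mathrm{TV}}^2
    \leq\Ent_{\mu_n}\Bigl(\frac{\mathrm{d}\nu^z_t}{\mathrm{d}\mu_n}\Bigr)
    \leq\e^{-4(t-1)/C_n}\Bigl(4n+n\log n+\log\frac1{\varphi_n(z)}\Bigr).
  \end{equation}
  In particular, for fixed $a>0$, the mixing time is $O((\log n)^4)$, uniformly
  over the initial configurations with $\log(1/\varphi_n(z))\leq n^a$.
\end{corollary}

The proof is given in Section \ref{se:mixing}. In the same argument, the
spectral gap yields a mixing time proportional to the last factor, which is at
least of order $n^2$ when $z$ is macroscopically far from equilibrium. In the other
direction, $Z^1+\cdots+Z^n$ is an Ornstein--Uhlenbeck process, so mixing takes
a time at least $\frac12\log n-O(1)$ if the center of mass starts at distance $1$
from the origin.

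\subsection{Open problem}

\begin{problem}
  Remove the factor $(\log n)^3$. Theorem \ref{th:free} supports the value
  $C_n=1$. Our method pays $\log n$ for the location of each excitation in
  Lemma \ref{le:entropy}, so a new idea seems to be needed to go below
  $\log n$.
\end{problem}

\section{Proof of Theorem \ref{th:main}}\label{se:main}

We prove a defective inequality and then tighten it with \eqref{eq:poincare}.
Sections \ref{ss:conj} and \ref{ss:entropy} bound the entropy by the energy of
a move of few particles. Sections \ref{ss:stable} to \ref{ss:energy} bound this
energy by the Dirichlet form. We write $a\lesssim b$ or $a=O(b)$ if $|a|\leq Cb$
with a universal $C$, and we identify measures with their Lebesgue densities.

\subsection{Integration by parts}

We dilate the plane by $\sqrt n$. Then $\mu_n$ becomes $\mu\propto\e^{-\Phi}$,
and $\En_{\mu_n}$ becomes $\int|\nabla\cdot|^2\dd\mu$, where
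\[
  \Phi(z)=|z|^2-\log|V_n(z)|^2,\qquad
  F_j:=\partial_{z_j}\Phi=\bar z_j-\sum_{l\neq j}\frac1{z_j-z_l}.
\]
We fix a symmetric $u\in\mathcal{C}^\infty_c(\C^n_{\neq},\R)$ with
$\int u^2\dd\mu=1$, and we set
\[
  \nu=u^2\mu,\qquad\En=\int|\nabla u|^2\dd\mu,\qquad\lambda=12\log n,\qquad
  \varepsilon=n^{-15}.
\]
Let $r_j=\min_{l\neq j}|z_j-z_l|$ and $r_*=\min_jr_j$. We call $z$
\emph{regular} if $r_*\geq\varepsilon$.

\begin{lemma}[Basic estimates]\label{le:basic}
  The following properties hold.
  \begin{enumerate}
  \item For every locally Lipschitz $v:\C^n\to\C^n$,
    \[
      \int\Dr(v)\dd\nu\leq\En\quad\text{where}\quad
      \Dr(v)=\Re\sum_j(v_jF_j-\partial_{z_j}v_j)-\tfrac14|v|^2.
    \]
  \item For every real Lipschitz $f$ with compact support in $\C^n_{\neq}$ and
    every $j$,
    \[
      \int\bigl(|\nabla_j(f\sqrt\mu)|^2+|F_j|^2f^2\mu\bigr)\dd z
      =\int(|\nabla_jf|^2+2f^2)\dd\mu.
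    \]
  \item We have $\int(|z|^2-2n^2)_+\dd\nu\leq4(\En+1)$ and
    $\int r_*^{-2}\dd\nu\lesssim\En+n^2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We have $\int(v_jF_j-\partial_{z_j}v_j)\dd\nu=2\int uv_j\partial_{z_j}u\dd\mu$
  and $2|\partial_{z_j}u|=|\nabla_ju|$, which gives (1). For (2), expand the
  square, integrate by parts, and use $|\nabla_j\Phi|=2|F_j|$ and
  $\Delta_j\Phi=4$ on $\C^n_{\neq}$.

  For (3), take $v=(1-2n^2/|z|^2)_+z$. Since $\sum_jz_jF_j=|z|^2-n(n-1)/2$, we
  get $\Dr(v)\geq\frac14(|z|^2-2n^2)_+-1$, whence the first bound. Next, the sum
  of $1/((a-b)\overline{(a-c)})$ over the orderings of three distinct points is
  the inverse square of their circumradius, see \citet{Melnikov}, and is thus
  nonnegative. Therefore $r_*^{-2}\leq\sum_j|\bar z_j-F_j|^2$. Finally,
  $\int\sum_j|F_j|^2\dd\nu\leq\En+2n$ by (2).
\end{proof}

\subsection{Conjugation and edge excitations}\label{ss:conj}

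The reality of $u$ and the Pauli principle are the two ingredients of this step.
Let $\gamma=\pi^{-1}\e^{-|y|^2}$, and let $(h_{a,b})_{a,b\geq0}$ be the
orthonormal basis of $L^2(\gamma)$ formed by the complex Hermite polynomials,
see \citet[App.~B]{Chafai}. We have $h_{a,0}=y^a/\sqrt{a!}$ and
$\bar\partial h_{a,b}=\sqrt b\,h_{a,b-1}$, and $h_{a,b}$ has angular momentum
$a-b$. Each Landau level has constant density:
$\sum_a|h_{a,b}(y)|^2=\e^{|y|^2}$ for all $b$.

Let $\mathcal P$ and $\mathcal Q$ be the closed spans of the $h_{a,0}$ with
$a<n$ and with $a\geq n$, respectively. Define operators $\mathsf A$,
$\mathsf B$, $\mathsf Q$ on $L^2(\gamma^{\otimes n})$, which multiply
$\bigotimes_jh_{a_j,b_j}$ by
\[
  \sum_ja_j,\qquad\sum_jb_j,\qquad\#\{j:a_j\geq n,\ b_j=0\},
\]
respectively. The function $\psi=uV_n/\|V_n\|_{L^2(\gamma^{\otimes n})}$ is an
antisymmetric unit vector, and $\nu=|\psi|^2\gamma^{\otimes n}$. We write
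$\langle\cdot\rangle$ for the expectation in the state $\psi$. Since $V_n$ is
holomorphic and homogeneous and $u$ is real,
\begin{equation}\label{eq:AB}
  \langle\mathsf B\rangle=\sum_j\|\bar\partial_{z_j}\psi\|^2=\frac\En4
  \quad\text{and}\quad
  \langle\mathsf A-\mathsf B\rangle=\frac{n(n-1)}2.
\end{equation}

\begin{lemma}[Few edge excitations]\label{le:conj}
  Let $J\vartheta=(V_n/\overline{V_n})\overline\vartheta$. If
  $\vartheta\in L^2(\gamma^{\otimes n})$ is antisymmetric and
  $\one_{\mathsf B>k}\vartheta=0$, then $\one_{\mathsf Q>2k}J\vartheta=0$.
  Consequently, $\langle\mathsf Q\rangle\leq2\langle\mathsf B\rangle$.
\end{lemma}

\begin{proof}
  Let $\Pi_j$ be the projection onto the functions that are entire in $z_j$.
  Then $\vartheta=\sum_{|S|\leq k}\vartheta_S$, where
  $\vartheta_S=\prod_{j\in S}(1-\Pi_j)\prod_{j\notin S}\Pi_j\,\vartheta$. Fix
  $S$ and a generic value of $z_S=(z_j)_{j\in S}$, and let
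  $q(y)=\prod_{l\in S}(y-z_l)$. In the remaining variables, $\vartheta_S$ is
  entire and antisymmetric.

  Single out one of them, $y=z_j$, and freeze the others at generic values. Let
  $p(y)$ be the product of the $y-z_l$ with $l\notin S\cup\{j\}$. By
  antisymmetry, $\vartheta_S=pf$ with $f$ entire. Since $V_n$ is a constant
  multiple of $pq$, the function $J\vartheta_S$ is a constant multiple of
  $pq\,\overline f/\overline q$. For every $m\geq n$, its scalar product with
  $y^mq$ is proportional to
  \[
    \int pq\,\overline{y^mf}\dd\gamma=0.
  \]
  This integral converges absolutely because $J\vartheta_S\in L^2(\gamma)$. It
  vanishes on each circle centered at $0$ because $pq$ has degree $n-1$.

  Hence, in each variable outside $S$, the component of $J\vartheta_S$ in
  $\mathcal Q$ belongs to
  \[
    \mathcal Q_q=\{g\in\mathcal Q:g\perp y^mq\text{ for all }m\geq n\}.
  \]
  This space depends only on $z_S$. Its dimension is at most $|S|$, since $g$ is
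  determined by its scalar products with $y^n,\ldots,y^{n+|S|-1}$. Now
  $J\vartheta_S$ is antisymmetric in the variables outside $S$, so at most $|S|$
  of them can occupy $\mathcal Q_q$. Adding the $|S|$ frozen variables gives
  $\one_{\mathsf Q>2|S|}J\vartheta_S=0$, which proves the first assertion.

  The map $J$ is an antilinear isometry, and $J\psi=\psi$ because $u$ is real.
  Thus
  $\|\one_{\mathsf Q>2k}\psi\|=\|\one_{\mathsf Q>2k}J\one_{\mathsf B>k}\psi\|
  \leq\|\one_{\mathsf B>k}\psi\|$. It remains to square and to sum over
  $k\geq0$.
\end{proof}

\subsection{Entropy and moves of few particles}\label{ss:entropy}

This step converts Lemma \ref{le:conj} into a statement about configurations.
For $S\subset\{1,\ldots,n\}$ and $s>0$, let
\[
  \mu_S=\int\mu\dd z_S,\qquad\mu_S^*=\max_{z_S}\mu,\qquad
  \mathfrak m_s=\max_S\e^{-s|S|}\mu^*_S.
\]
Thus $\mathfrak m_s(z)$ is the best density that can be reached from $z$ when
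each moved particle costs $\e^{-s}$. Let $K(z)$ be the smallest size of a
maximizing set $S$ for $s=\lambda$. Given such a set, let $\hz$ be a
configuration that agrees with $z$ outside $S$ and satisfies
$\mu(\hz)=\mu_S^*(z)$. We set
\[
  G(z)=\log\frac{\mathfrak m_\lambda(z)}{\mu(z)}\leq\Phi(z)-\Phi(\hz).
\]
The functions $K$ and $G$ are nonnegative, measurable, and symmetric.

\begin{lemma}[Reduction to the energy of a move]\label{le:entropy}
  For all $n\geq2$,
  \[
    \Ent_\mu(u^2)\leq\int G\dd\nu+C\lambda(\En+1)
    \quad\text{and}\quad
    \int K\dd\nu\lesssim\En+1.
  \]
\end{lemma}

For $R>0$, let $\zeta_R(y)=|y|^2-R^2-R^2\log(|y|^2/R^2)$ if $|y|>R$, and
$\zeta_R(y)=0$ otherwise. Differentiation in $|y|$ shows that
\begin{equation}\label{eq:zeta}
  (|y|-R)_+^2\leq\zeta_R(y)\leq2(|y|-R)_+^2.
\end{equation}
If $P$ is a polynomial of degree at most $n$, then the maximum principle
outside the disc of radius $\sqrt n$ and the reproducing formula give
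\begin{equation}\label{eq:bw}
  |P(y)|^2\e^{-|y|^2}\leq\e^{-\zeta_{\sqrt n}(y)}\sup_\C|P|^2\e^{-|\cdot|^2}
  \quad\text{and}\quad
  \sup_\C|P|^2\e^{-|\cdot|^2}\leq\int|P|^2\dd\gamma.
\end{equation}

\begin{proof}[Proof of Lemma \ref{le:entropy}]
  \emph{Step 1: a thermal state.} Put $t_{a,b}=0$ if $h_{a,b}\in\mathcal P$, and
  $t_{a,b}=2\lambda+b+a/n^2$ otherwise. Let $\mathsf T$ multiply
  $\bigotimes_jh_{a_j,b_j}$ by $\sum_jt_{a_j,b_j}$. By \eqref{eq:AB} and Lemma
  \ref{le:conj},
  \[
    \langle\mathsf T\rangle
    \leq2\lambda\langle\mathsf Q+\mathsf B\rangle+\langle\mathsf B\rangle
    +n^{-2}\langle\mathsf A\rangle\lesssim\lambda\En+1.
  \]
  Let $\tau(z)$ be the diagonal, with respect to Lebesgue measure, of the trace
  class operator $\e^{-\mathsf T}$ on the antisymmetric subspace. As in
  \citet{FrankLieb}, the Golden--Thompson inequality gives, for all bounded real
  symmetric $f$,
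  \begin{equation}\label{eq:gt}
    \int f\dd\nu-\langle\mathsf T\rangle\leq\log\Tr\e^{f-\mathsf T}
    \leq\log\int\e^f\tau\dd z.
  \end{equation}

  \emph{Step 2: a bound on $\tau$.} Let
  $\omega=n\gamma\sum\e^{-t_{a,b}}|h_{a,b}|^2$, where the sum is over
  $h_{a,b}\notin\mathcal P$. Then
  $\sup\omega+\int\omega\lesssim n^3\e^{-2\lambda}=n^{-21}$. We claim that
  \begin{equation}\label{eq:tau}
    \tau(z)\leq\sum_S\mu_S(z)\prod_{j\in S}\omega(z_j).
  \end{equation}
  Write $\tau$ as a weighted sum of squared moduli of Slater determinants. Take one with
  $k$ orbitals outside $\mathcal P$, and expand it along these orbitals. By the
  Cauchy--Schwarz inequality, its squared modulus is at most
  $\binom nk\frac1{n!}\sum_{|S|=k}|d_1(z_S)|^2|d_2(z_{S^c})|^2$, where $d_1$ and
  $d_2$ are the minors of the orbitals outside and inside $\mathcal P$, Gaussian
  factors included. By the Cauchy--Binet formula, the sum of $|d_2|^2$ over the
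  choices of orbitals is the correlation function $\frac{n!}{k!}\mu_S$. By the
  same formula and the Hadamard inequality, the weighted sum of $|d_1|^2$ is at
  most $\prod_{j\in S}(\omega(z_j)/n)$. This proves \eqref{eq:tau}.

  \emph{Step 3: the entropy.} Applying \eqref{eq:bw} in each variable of $S$, and
  using $\int\e^{-\zeta_{\sqrt n}/2}\lesssim n$, we get
  \begin{equation}\label{eq:star}
    \mu_S^*\leq\mu_S\leq(Cn)^{|S|}\mu_S^*
    \quad\text{and}\quad
    \int\sqrt\mu\dd z_S\leq(Cn)^{|S|}\sqrt{\mu_S^*}.
  \end{equation}
  Hence
  $\tau\leq(1+Cn\e^\lambda\sup\omega)^n\mathfrak m_\lambda\lesssim\mathfrak m_\lambda$.
  Use \eqref{eq:gt} with $f=\max(\log(\nu/\mathfrak m_\lambda),-m)$ and let
  $m\to\infty$. This gives
  $\int\log(\nu/\mathfrak m_\lambda)\dd\nu\leq\langle\mathsf T\rangle+C$, which is
  the first assertion.

  \emph{Step 4: the number of moves.} If $z'$ agrees with $z$ outside a set of
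  size $k$, then $\mu(z')\leq\e^{\lambda(k-K(z))}\mu(\hz)$ and
  $\mu(\hz)\leq\e^{\lambda(K(z)+k)/2}\mathfrak m_{\lambda/2}(z')$. Thus
  \[
    \e^{\lambda K(z)/4}\mu(z')\leq\e^{3\lambda k/4}
    \sqrt{\mu(z')\mathfrak m_{\lambda/2}(z')}.
  \]
  Moreover, by \eqref{eq:star},
  \[
    \int\sqrt{\mu\,\mathfrak m_{\lambda/2}}\dd z
    \leq\sum_S\e^{-\lambda|S|/4}\int\sqrt{\mu\mu_S^*}\dd z
    \leq(1+Cn\e^{-\lambda/4})^n\lesssim1.
  \]
  With \eqref{eq:tau}, we obtain
  $\int\e^{\lambda K/4}\tau\lesssim(1+\e^{3\lambda/4}\int\omega)^n\lesssim1$. The
  second assertion follows from \eqref{eq:gt} with $f=\lambda K/4$.
\end{proof}

\subsection{Stable configurations}\label{ss:stable}

From here to the end of Section \ref{ss:energy}, we assume that $n\geq n_0$, a
large universal constant. Fix $z\in\C^n_{\neq}$, and let $S$, $K=|S|$, and
$\hz$ be as above. We call the particles $z_j$ with $j\in S$ \emph{moved}, and
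the others \emph{unmoved}. Set
\[
  \rho=\sum_j\delta_{z_j},\qquad\hr=\sum_j\delta_{\hz_j},\qquad
  \alpha=\rho-\hr=\sum_{j\in S}(\delta_{z_j}-\delta_{\hz_j}),\qquad
  \sigma=\frac1\pi\one_{|y|\leq\sqrt n}.
\]
We call the $2K$ signed points of $\alpha$ the \emph{charges}. By maximality,
moving one particle of $\hz$ multiplies $\mu$ by at most $\e^\lambda$. This
forces $\hz$ to be very evenly spread. The argument is in the spirit of the
study of weighted Fekete points in \citet{AmeurOrtegaCerda}. Let
\[
  p(y)=\prod_j(y-\hz_j),\qquad\e^\Lambda=\sup_\C|p|^2\e^{-|\cdot|^2},\qquad
  H(y)=\Lambda+|y|^2-\zeta_{\sqrt n}(y)-\log|p(y)|^2.
\]

\begin{lemma}[Bounded potential]\label{le:stable}
  The points $\hz_j$ satisfy $|\hz_j|\leq\sqrt n+\sqrt\lambda$, their mutual
  distances are at least $\varepsilon$, and
  $\log|p'(\hz_j)|^2\leq\Lambda+|\hz_j|^2+C\lambda$. Moreover,
  \[
    0\leq H(y)\leq C\lambda+2\log_+\frac\varepsilon{\min_j|y-\hz_j|}
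    \quad\text{for all }y\in\C.
  \]
\end{lemma}

\begin{proof}
  Moving $\hz_j$ to $y$ shows that
  \begin{equation}\label{eq:move}
    |p(y)/(y-\hz_j)|^2\e^{-|y|^2}\leq\e^\lambda|p'(\hz_j)|^2\e^{-|\hz_j|^2}.
  \end{equation}
  By \eqref{eq:bw} for $p/(\cdot-\hz_j)$, we get
  $\zeta_{\sqrt n}(\hz_j)\leq\lambda$, hence the bound on $|\hz_j|$. By
  \eqref{eq:bw} for $p$, we get $H\geq0$, and the supremum $\e^\Lambda$ is
  attained at a point with $|y|\leq\sqrt n$. Using \eqref{eq:move} at this point
  gives $|p'(\hz_j)|^2\geq\e^{\Lambda+|\hz_j|^2-2\lambda}$.

  The function $Q=|\cdot|^2-\zeta_{\sqrt n}$ is subharmonic and
  $2\sqrt n$-Lipschitz. Let $P=p\,\e^{-(\Lambda+Q(\hz_j))/2}$. Then $|P|\leq2$ on
  the disc $B(\hz_j,1/n)$, and $|P'(\hz_j)|\geq n^{-12}$. The Cauchy estimates
  give $|P'(\hz_j)|\leq2n$ and
  \[
    |P(y)|\geq n^{-12}|y-\hz_j|-4n^2|y-\hz_j|^2\geq\tfrac12n^{-12}|y-\hz_j|
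    \quad\text{if }|y-\hz_j|\leq\varepsilon.
  \]
  This proves the bound on $p'$, the separation, and the upper bound on $H$ in
  the closed discs of radius $\varepsilon$ around the points $\hz_j$. Outside these
  discs, $H$ is subharmonic and bounded, and the maximum principle applies.
\end{proof}

Fix a smooth radial probability density $\phi$, supported in $|y|\leq1/2$ and
positive on $|y|\leq1/4$. Let $\phi_\ell=\ell^{-2}\phi(\cdot/\ell)$ and
$k_\ell=\phi_\ell*\phi_\ell*(1/y)$. The kernel $k_\ell$ is smooth and odd, and
it equals $1/y$ for $|y|\geq\ell$. We have $0\leq yk_\ell(y)\leq1$,
$|k_\ell|\lesssim\ell^{-1}$, and $|\nabla k_\ell|\lesssim\ell^{-2}$.

Let $f=\hr-\sigma$. Then $\Ca f=-\partial H$ and $\bar\partial\Ca f=\pi f$. By
Lemma \ref{le:stable}, the mean of $H$ on any disc of radius at least $1/2$ is
$O(\lambda)$. Therefore, uniformly on $\C$ and for $\ell\geq1$,
\begin{equation}\label{eq:good}
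  \phi_\ell*H\lesssim\lambda,\qquad
  |\phi_\ell*\Ca f|+|k_\ell*f|\lesssim\frac\lambda\ell,\qquad
  |\phi_\ell*f|+|\nabla k_\ell*f|\lesssim\frac\lambda{\ell^2}.
\end{equation}
We fix $\delta=1/100$ and $L=\sqrt{C_1\lambda}$, where $C_1\geq1$ is a universal
constant so large that
\begin{equation}\label{eq:L}
  |\phi_L*f|\leq\frac\delta\pi
  \quad\text{and}\quad
  |(k_\ell-k_{2\ell})*f|\leq\frac{L^2}{2\ell}\quad\text{for all }\ell\geq L.
\end{equation}
From now on, $L^2$ and $\lambda$ are comparable. We say that a measure or a
family of points is \emph{tame} if it gives mass $O(r^2)$ to every disc of
radius $r\geq L$. By \eqref{eq:good}, $\hr$ is tame. We fix an integer
$M\lesssim L^2$, independent of $z$, such that every closed disc of radius $13L$
contains at most $M/2$ points of $\hz$.

\subsection{Crowded particles}

In dense clusters, the force alone does not control the energy, and we use the
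exclusion principle. Let $d(y)$ be the distance from $y$ to the $M$-th nearest
point of $z$. It is $1$-Lipschitz in $y$ and in each $z_j$. Set
\[
  \chi(y)=\min\bigl(1,(d(y)/L-10)_+\bigr),\qquad\chi_j=\chi(z_j),\qquad
  D=\{y:d(y)\leq13L\}.
\]
The particles with $\chi_j>0$ form a tame family. Each point of $D$ has at least
$M/2$ moved particles within distance $13L$, and each moved particle has at most
$M/2$ unmoved ones within this distance. Hence
\begin{equation}\label{eq:D}
  \#\{j:z_j\in D\}\leq2K.
\end{equation}
We call $j$ \emph{crowded} if $\chi_j\leq1/2$. We set $a_j=\min(r_j,1)/2$ if $j$
is crowded and $a_j=L$ otherwise, and
\[
  Y(z)=\sum_{j\text{ crowded}}\Bigl(|F_j|^2+\frac{\lambda^2}{a_j^2}\Bigr).
\]

\begin{lemma}[Local exclusion]\label{le:crowded}
  We have $\int\one_{\mathrm{regular}}Y\dd\nu\lesssim\lambda^3(\En+1)$.
\end{lemma}

\begin{proof}
  Let $\xi_j=\min(1,(13-d(z_j)/L)_+)$, which equals $1$ for crowded $j$. By Lemma
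  \ref{le:basic}(2) for $\xi_ju$, \eqref{eq:D}, and Lemma \ref{le:entropy},
  \begin{equation}\label{eq:kinetic}
    \sum_j\int\xi_j^2\bigl(|\nabla_j(u\sqrt\mu)|^2+(|F_j|^2+1)u^2\mu\bigr)\dd z
    \lesssim\En+\int K\dd\nu\lesssim\En+1.
  \end{equation}
  This bounds the terms $|F_j|^2$. Next, let $\square_y$ be the square with
  center $y$ and side $r\leq1$, and let $N_y$ be the number of particles in it.
  For every antisymmetric $\Psi\in H^1(\C^n)$, the inequality of
  \citet{DysonLenard} reads
  \begin{equation}\label{eq:DL}
    \frac{\pi^2}{r^2}\int(N_y-1)_+|\Psi|^2\dd z
    \leq\sum_j\int\one_{z_j\in\square_y}|\nabla_j\Psi|^2\dd z.
  \end{equation}
  It holds because the Neumann gap of the square is $\pi^2/r^2$ and at most one
  fermion can occupy the constant state. We apply it to
  \[
    \Psi=(1-\chi(y))\,u\sqrt\mu\,\frac{V_n}{|V_n|}
    \exp\Bigl(-\mathrm{i}\sum_l\Im(\bar yz_l)\Bigr).
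  \]
  Suppose that $z_j\in\square_y$. The gradient of the phase in $z_j$ has norm
  $|\bar z_j-F_j-\bar y|\leq|F_j|+1$. Moreover, $\xi_j=1$ wherever $\chi(y)<1$.
  Thus $|\nabla_j\Psi|^2$ is at most a constant times the $j$-th integrand in
  \eqref{eq:kinetic}. The integral over $y\in\C$ of the right-hand side of
  \eqref{eq:DL} is therefore $O(r^2(\En+1))$.

  If $j$ is crowded, $r_j\leq r/4$, and $|y-z_j|\leq r/4$, then $\square_y$
  contains $z_j$ and its nearest neighbor, and $1-\chi(y)\geq1/4$. Since
  $N_y-1\geq N_y/2$ in this case, we obtain
  \[
    r^{-2}\int\#\{j\text{ crowded}:r_j\leq r/4\}\dd\nu\lesssim\En+1.
  \]
  Summing over the $O(\lambda)$ dyadic values of $r$ in $[\varepsilon,1]$, and
  using \eqref{eq:D} for the indices with $r_j>1/4$, completes the proof.
\end{proof}

\subsection{A restoring vector field}

We now build the vector field to be used in Lemma \ref{le:basic}(1). It follows
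the force, after discarding at each scale what a stable configuration could
produce. Let $\ell_s=2^sL$ for the $O(\lambda)$ integers $s\geq0$ such that
$\ell_s<n^2$. Let $\kappa_s=k_{\ell_s}-k_{2\ell_s}$, which is supported in
$|y|\leq2\ell_s$, and define
\[
  g(y)=\sum_sT_s\bigl(\kappa_s*(\rho-\sigma)(y)\bigr),\quad\text{where}\quad
  T_s(a)=\Bigl(1-\frac{L^2}{\ell_s|a|}\Bigr)_+a.
\]
Each $T_s$ is $1$-Lipschitz on $\C$. Let $R=\sqrt n+3L$ and
$\sigma_+=\pi^{-1}\one_{|y|\leq R}$, and set
\[
  E_+=\bar y-\Ca\sigma_+=\Bigl(1-\frac{R^2}{|y|^2}\Bigr)_+\bar y,\qquad
  b=E_+-g,\qquad v_j=\chi_j^2\,\overline{b(z_j)}.
\]
The function $E_+$ is Lipschitz, and it vanishes within distance $2L$ of each
point of $\hz$. The field $v$ is a locally Lipschitz function of $z$ and does
not depend on the choice of $\hz$. Finally, let
\[
  X(z)=\sum_j\chi_j^2|b(z_j)|^2
  \quad\text{and}\quad
  N^2=\int|k_L*\alpha|^2\dd\hr.
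\]

\begin{lemma}[Drift]\label{le:drift}
  For almost every $z$, we have
  $\Dr(v)\geq\frac12X-C\lambda^3K-C\sqrt{\lambda K}\,N$.
\end{lemma}

We first record the size of $g$. Let $n_s(y)$ be the number of charges within
distance $10\ell_s$ of $y$, and let
\[
  \beta_1=\frac1n+\sum_s\frac{L^2}{\ell_s}\one_{n_s>0},\qquad
  \beta_2=\sum_s\frac{L^2}{\ell_s^2}n_s.
\]
We have $\rho-\sigma=f+\alpha$, and by \eqref{eq:L}, $|\kappa_s*f|$ is at most
half of the threshold of $T_s$. So the $s$-th term of $g(y)$ has modulus at most
$|\kappa_s*\alpha(y)|$. If $n_s(y)=0$, it vanishes on $B(y,4L)$, also after a
small perturbation of $z$. With \eqref{eq:good}, and $|k_\ell*\alpha|\lesssim1/n$
for $\ell\geq n^2$, this gives
\begin{equation}\label{eq:g}
  |g-k_L*\alpha|\lesssim\beta_1,\qquad
  \sup_{B(y,4L)}|\nabla g|\lesssim\beta_2(y),\qquad
  |g|\lesssim\sum_s\frac{n_s}{\ell_s}.
\end{equation}
Note that $\beta_1\geq L$ wherever $n_0>0$, where $n_0=n_0(y)$ denotes here the
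count at scale $s=0$. The sum in $\beta_1$ is at most twice
its first nonzero term. Hence, if $K\geq1$ and $m$ is tame,
\begin{equation}\label{eq:beta}
  \int\beta_2\dd m\lesssim\lambda^2K,\quad\text{and}\quad
  \int\beta_1^2\dd m\lesssim\lambda^3K\quad\text{if moreover }m(\C)\leq n.
\end{equation}
A disc of radius $10\ell_s$ meets the circle $|y|=\sqrt n$ in a length
$O(\ell_s)$, and it contains $O(L\ell_s)$ points of $\hz$ with $|y|\geq\sqrt n-L$.
Hence
\begin{equation}\label{eq:edge}
  \oint_{|y|=\sqrt n}|g|\,|\mathrm{d}y|\lesssim\lambda K
  \quad\text{and}\quad
  \int_{|y|\geq\sqrt n-L}|g|\dd\hr\lesssim L\lambda K.
\end{equation}

\begin{proof}[Proof of Lemma \ref{le:drift}]
  If $K=0$, then $v$ vanishes near $z$, and there is nothing to prove. Let
  $K\geq1$. With $k'=1/y-k_L$, we have
  \[
    F_j=b(z_j)+e_1(z_j)+e_2(z_j)-e_3(z_j)-\sum_{l\neq j}k'(z_j-z_l),
  \]
  where $e_1=g-k_L*\alpha$, $e_2=\Ca\sigma_+-k_L*\sigma$, and $e_3=k_L*f$. The
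  main term is $\sum_jv_jb(z_j)=X$, and $|v|^2\leq X$. It is thus enough to show
  that all other contributions to $\Dr(v)$ are
  \begin{equation}\label{eq:error}
    O\bigl(\sqrt{\lambda^3KX}+\lambda^3K+\sqrt{\lambda K}\,N\bigr).
  \end{equation}

  \emph{Step 1: the terms $e_1$ and $e_2$.} By \eqref{eq:g} and \eqref{eq:beta},
  $\sum_jv_je_1(z_j)=O(\sqrt{\lambda^3KX})$. We have $e_2=O(L)$, and $e_2=0$ on
  $|y|\leq\sqrt n-L$. So the moved particles contribute $O(L\sqrt{KX})$ to
  $\sum_jv_je_2(z_j)$. For the unmoved ones, $b=-g$, and they contribute
  $O(\lambda^2K)$ by \eqref{eq:edge}.

  \emph{Step 2: the divergence.} Since $\kappa_s(0)=0$, differentiating
  $g(z_j)$ in $z_j$ only omits from $\nabla g(z_j)$ the contribution of $z_j$
  itself, which is $O(\ell_s^{-2})$ at each scale with $n_s(z_j)>0$. Therefore
  \[
    |\partial_{z_j}v_j|\lesssim\chi_j^2\bigl(\beta_2(z_j)+\one_{j\in S}\bigr)
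    +L^{-1}\chi_j|b(z_j)|\one_{z_j\in D}.
  \]
  The sum over $j$ is $O(\lambda^2K+\sqrt{KX})$ by \eqref{eq:beta} and
  \eqref{eq:D}.

  \emph{Step 3: close pairs.} The kernel $k'$ is odd, supported in $|y|\leq L$,
  and bounded by $1/|y|$. Its contribution is thus at most the sum of
  $|v_j-v_l|/|z_j-z_l|$ over the pairs at distance at most $L$. Label such a pair
  so that $\chi_j\geq\chi_l$. We may assume that $\chi_j>0$, and then $j$ has
  fewer than $M$ partners. If $\chi_j\neq\chi_l$, then $z_j\in D$. Hence
  \[
    \frac{|v_j-v_l|}{|z_j-z_l|}\lesssim
    \beta_2(z_j)+\one_{j\in S}+L^{-1}\chi_j|b(z_j)|\one_{z_j\in D},
  \]
  and the total is $O(\lambda^3K+L\sqrt{KX})$.

  \emph{Step 4: the term $e_3$.} By \eqref{eq:good}, $e_3=O(L)$. We compare
  $\sum_jv_je_3(z_j)$ with $-\int\bar ge_3\dd\hr$. The moved particles contribute
  $O(L\sqrt{KX})$ to the difference. The rest of the difference is at most the
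  sum of $CL|g(y)|$ over at most $3K$ points $y$ of $\hz$, namely the negative
  charges and the unmoved particles in $D$. By \eqref{eq:g} and \eqref{eq:beta},
  this is $O(L\sqrt K(N+\sqrt{\lambda^3K}))$.

  It remains to bound
  $\int\bar ge_3\dd\hr=\int\bar ge_3\dd\sigma+\int\bar ge_3\dd f$. Since
  $e_3=-\partial(\phi_L*\phi_L*H)$, an integration by parts on the disc gives
  \[
    \int\bar ge_3\dd\sigma
    \lesssim\lambda\int|\nabla g|\dd y+\lambda\oint_{|y|=\sqrt n}|g|\,|\mathrm{d}y|
    \lesssim\lambda^3K.
  \]
  For the last integral we use the stress tensor identity that underlies the
  Ward identities of \citet{AmeurHedenmalmMakarov} and the transport method of
  \citet{LebleSerfaty}. Let $w=\phi_L*\Ca f$, so that $w=O(L)$, $e_3=\phi_L*w$,
  and $\bar\partial w=\pi\phi_L*f$. Moving $\bar g$ inside the convolution
  $\phi_L*w$ costs $O(L^2\int\beta_2\dd|f|)$, which is $O(\lambda^3K)$. What is
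  left is
  \[
    \int\bar gw\,(\phi_L*f)\dd y=\frac1{2\pi}\int\bar g\,\bar\partial(w^2)\dd y
    \lesssim L^2\int|\nabla g|\dd y\lesssim\lambda^3K.
  \]
  This proves \eqref{eq:error}.
\end{proof}

\subsection{Energy and force}\label{ss:energy}

Here we apply Theorem \ref{th:free} to a measure made of the smeared charges and
a uniform background. Smearing with Newton's theorem is a standard device, see
for instance \citet{RougerieSerfaty}.

\begin{lemma}[The force controls the energy]\label{le:energy}
  If $z$ is regular, then $G+N^2\lesssim X+Y+\lambda^3K$.
\end{lemma}

\begin{proof}
  We may assume that $K\geq1$. Let $\eta_j$ be the uniform probability measure on
  $B(z_j,a_j)$. The discs of the crowded particles are disjoint. Set
  \[
    \ta=\ta_+-\ta_-=\sum_{j\in S}\eta_j-\sum_{j\in S}\phi_L(\cdot-\hz_j),\qquad
    E=\Ca\ta,\qquad\Xi=\int\zeta_R\dd\ta_++\int|E|^2\dd y.
  \]
  Recall that $\Co(m)=\frac1{2\pi}\int|\Ca m|^2\dd y$ for $m$ of total mass zero.
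  We shall repeatedly use that the points of $\hz$ and the particles that are
  not crowded together form a tame family.

  \emph{Step 1: we have $G+N^2\lesssim\Xi+\lambda^2K$.} Denote the charges by
  $y_i$ and their signs by $s_i$. Expanding $V_n$ gives
  \[
    \Phi(z)-\Phi(\hz)=\sum_{j\in S}\bigl(|z_j|^2-\log|p(z_j)|^2
    -|\hz_j|^2+\log|p'(\hz_j)|^2\bigr)-\sum_{i\neq l}s_is_l\log|y_i-y_l|,
  \]
  where the singular terms cancel if two opposite charges coincide. We have
  $|y|^2-\log|p|^2=\zeta_{\sqrt n}+H-\Lambda$. Since $z$ is regular, Lemma
  \ref{le:stable} yields
  \[
    G\leq\sum_{j\in S}\zeta_{\sqrt n}(z_j)+C\lambda K+\Co_0,\quad\text{where}\quad
    \Co_0=-\sum_{i\neq l}s_is_l\log\max(|y_i-y_l|,\varepsilon).
  \]
  By \eqref{eq:zeta}, the first sum is $O(\int\zeta_R\dd\ta_++\lambda K)$. By
  the Jensen inequality and \eqref{eq:L},
  \[
    N^2\leq\int|\Ca(\phi_L*\alpha)|^2(\phi_L*\hr)\dd y\lesssim\Co(\phi_L*\alpha).
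  \]
  It now suffices to show that $\Co_0$ and $\Co(\phi_L*\alpha)$ are both at most
  $\Co(\ta)+C\lambda^2K$. We compare the three energies pair by pair. By Newton's
  theorem, two charges at distance at least $2L$ contribute equally to all
  three. Two distinct crowded positive charges contribute equally to $\Co_0$ and
  $\Co(\ta)$, and not more to $\Co(\phi_L*\alpha)$. The self-energy of a crowded
  positive charge is positive in $\Co(\ta)$ and negative in
  $\Co(\phi_L*\alpha)$. All remaining pairs, diagonal ones included, are at
  distance less than $2L$ and involve a member of a tame family. There are
  $O(L^2K)$ of them, and each contributes $O(\lambda)$ to each energy.

  \emph{Step 2: the averages $m_j=\int(E_+-E)\dd\eta_j$ satisfy
    $\sum_{j=1}^n|m_j|^2\lesssim X+Y+\lambda^3K$.} Suppose first that $j$ is not
  crowded. A charge at distance at least $2L$ from $z_j$ contributes equally to
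  $\int E\dd\eta_j$ and to $k_L*\alpha(z_j)$. There are $O(L^2)$ other charges,
  and each contributes $O(1/L)$ to both. Also, $\int E_+\dd\eta_j-E_+(z_j)$ is
  $O(L)$, and it vanishes if $j\notin S$. By \eqref{eq:g}, we get
  $m_j=b(z_j)+O(\beta_1(z_j))$. Since $\chi_j>1/2$, these indices contribute
  $O(X+\lambda^3K)$, by \eqref{eq:beta}.

  Suppose now that $j$ is crowded. By \eqref{eq:good}, we have
  $\Ca\sigma_+=\Ca(\phi_L*\hr)+O(L)$, hence
  \[
    E_+-E=\bar y-\sum_{l\notin S}\Ca\bigl(\phi_L(\cdot-z_l)\bigr)
    -\sum_{l\in S}\Ca\eta_l+O(L).
  \]
  Average with respect to $\eta_j$. The term $l=j$ gives $0$ by symmetry. The
  term $l\neq j$ gives exactly $1/(z_j-z_l)$ if $|z_j-z_l|\geq2L$, or if $l\in S$
  is crowded. There are $O(L^2)$ other terms, and each differs from
  $1/(z_j-z_l)$ by $O(1/a_j)$. Thus $m_j=F_j+O(\lambda/a_j)$, and these indices
  contribute $O(Y)$.

  \emph{Step 3: we have $\Xi\lesssim\sum_j|m_j|^2+Y+\lambda^2K$.} Let
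  $\theta=1/(1+\delta)$ and $m=\sigma_++\theta\ta$. The measure $\ta_-$ is
  supported in $|y|\leq R$, and $\ta_-\leq\phi_L*\hr\leq(1+\delta)/\pi$ by
  \eqref{eq:L}. So $m$ is a positive measure of mass $R^2$. After a dilation by
  $R$, Theorem \ref{th:free} in the form \eqref{eq:free2} reads
  $\int\zeta_R\dd m+\Co(m-\sigma_+)\leq\int|\bar y-\Ca m|^2\dd m$, that is,
  \begin{equation}\label{eq:applied}
    \theta\int\zeta_R\dd\ta_++\frac{\theta^2}{2\pi}\int|E|^2\dd y
    \leq\theta\int|E_+-\theta E|^2\dd\ta_+
    +\theta^2\int|E|^2(\sigma_+-\theta\ta_-)\dd y.
  \end{equation}
  Since $\bar\partial E=\pi\ta$, the Plancherel theorem gives
  \begin{equation}\label{eq:beurling}
    \int|\nabla E|^2\dd y\lesssim\int\ta^2\dd y
    \lesssim K+\sum_{j\text{ crowded}}a_j^{-2}\leq K+\lambda^{-2}Y.
  \end{equation}

  Consider the first term on the right of \eqref{eq:applied}. By convexity and
  \eqref{eq:zeta}, we have
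  $|E_+-\theta E|^2\leq|E_+-E|^2+4\delta\zeta_R$. By the Poincar\'e inequality on
  a disc,
  \[
    \int|E_+-E|^2\dd\eta_j\lesssim|m_j|^2+L^2+\int_{B(z_j,a_j)}|\nabla E|^2\dd y,
  \]
  and each point belongs to $O(L^2)$ of these discs.

  Consider the second term. On $|y|\leq\sqrt n-L$, we have
  $\phi_L*\hr\geq(1-\delta)/\pi$. Denoting by $\mathcal A$ the annulus
  $R-4L\leq|y|\leq R$, we get, on the whole plane,
  \[
    \sigma_+-\theta\ta_-\leq\frac{2\delta}\pi+\frac1\pi\one_{\mathcal A}
    +\sum_{j\notin S}\phi_L(\cdot-z_j).
  \]
  By Lemma \ref{le:sobolev}(2),
  $\int_{\mathcal A}|E|^2\leq\delta\int|E|^2+CL^2\int|\nabla E|^2$. For
  $j\notin S$, we have $E_+=0$ on $B(z_j,L)$ and $a_j\geq\varepsilon/2$, so Lemma
  \ref{le:sobolev}(1) gives
  \[
    \int|E|^2\phi_L(\cdot-z_j)\dd y
    \lesssim|m_j|^2+\lambda\int_{B(z_j,L)}|\nabla E|^2\dd y.
  \]
  Again each point belongs to $O(L^2)$ of these discs.

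  Altogether, the right-hand side of \eqref{eq:applied} is at most
  \[
    4\delta\theta\int\zeta_R\dd\ta_++\frac{3\delta\theta^2}\pi\int|E|^2\dd y
    +C\Bigl(\sum_j|m_j|^2+\lambda K+\lambda^2\int|\nabla E|^2\dd y\Bigr).
  \]
  The first two terms are absorbed by the left-hand side, and
  \eqref{eq:beurling} completes Step 3. The three steps together prove the lemma.
\end{proof}

\subsection{Proof of the logarithmic Sobolev inequality}

We claim that for all $n\geq2$,
\begin{equation}\label{eq:claim}
  \int G\dd\nu\lesssim\lambda^3(\En+1).
\end{equation}
Since $|y-y'|\leq(1+|y|)(1+|y'|)$, we have $\min\Phi\geq-Cn^2\lambda$, and
therefore
\begin{equation}\label{eq:crude}
  G\leq(|z|^2-2n^2)_++n^2\log_+(1/r_*)+Cn^2\lambda.
\end{equation}
By Lemma \ref{le:basic}(3) and the Jensen inequality,
$\int G\dd\nu\lesssim\En+n^2\lambda$. This proves \eqref{eq:claim} if $n$ is
bounded by a universal constant, or if $\En\geq n^3$.

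In the remaining case, Lemma \ref{le:basic}(3) gives
$\int r_*^{-2}\dd\nu\lesssim n^3$. So the set $\Omega$ of configurations that
are not regular satisfies $\nu(\Omega)\lesssim n^{-27}$. On $\Omega$, we have
$\log_+(1/r_*)\leq\varepsilon r_*^{-2}$, and \eqref{eq:crude} gives
$\int_\Omega G\dd\nu\lesssim\En+1$.

Next, we bound the term $\sqrt{\lambda K}\,N$ of Lemma \ref{le:drift}. Outside
$\Omega$ we use Lemma \ref{le:energy} and the Young inequality, and on $\Omega$
we use the trivial bound $N^2\lesssim n^3$. We obtain, almost everywhere,
\[
  \tfrac14X\leq\Dr(v)+C\bigl(\lambda^3K+Y\one_{\Omega^c}+n^3\one_\Omega\bigr).
\]
By Lemmas \ref{le:basic}(1), \ref{le:entropy}, and \ref{le:crowded}, it follows
that $\int X\dd\nu\lesssim\lambda^3(\En+1)$. A second use of Lemma
\ref{le:energy} gives $\int_{\Omega^c}G\dd\nu\lesssim\lambda^3(\En+1)$, and
\eqref{eq:claim} is proved.

By Lemma \ref{le:entropy}, homogeneity, and dilation, we get
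\begin{equation}\label{eq:defective}
  \Ent_{\mu_n}(f^2)\leq C(\log n)^3\Bigl(\En_{\mu_n}(f,f)+\int f^2\dd\mu_n\Bigr)
\end{equation}
for all symmetric $f\in\mathcal{C}^\infty_c(\C^n_{\neq},\R)$. These functions are
dense among the symmetric elements of $H^1_{\R}(\mu_n)$, by
\citet[Lem.~A.2]{Chafai} and symmetrization. So \eqref{eq:defective} extends to
all such elements by the Fatou lemma. Finally, with
$\widetilde f=f-\int f\dd\mu_n$, the lemma of \citet{Rothaus} states that
\[
  \Ent_{\mu_n}(f^2)\leq\Ent_{\mu_n}(\widetilde f^{\,2})+2\Var_{\mu_n}(f).
\]
Applying \eqref{eq:defective} to $\widetilde f$, and then \eqref{eq:poincare},
proves Theorem \ref{th:main}.\qed

\section{Proof of Theorem \ref{th:free}}\label{se:free}

Symmetrization gives $2\Re\int y\,\Ca m\dd m=1$. Thus \eqref{eq:free} is
equivalent to
\begin{equation}\label{eq:stam}
  \int|\Ca m|^2\dd m\geq\frac14+\Co(m).
\end{equation}
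Let us also record the form used above. If $m_0$ is the uniform law on the unit
disc, then $|y|^2-2\int\log|y-y'|\dd m_0(y')=1+\zeta_1(y)$, and the left-hand
side of \eqref{eq:free} vanishes at $m_0$. Expanding around $m_0$ turns
\eqref{eq:free} into
\begin{equation}\label{eq:free2}
  \int\zeta_1\dd m+\Co(m-m_0)\leq\int|\bar y-\Ca m|^2\dd m.
\end{equation}

\begin{proof}[Proof of \eqref{eq:stam}]
  \emph{Step 1: a potential whose equilibrium measure is $m$.} The function
  $U(y)=\int\log|y-y'|\dd m(y')$ is $\mathcal C^1$, and $2\partial U=\Ca m$ is
  bounded. Let $Q=2U+W$, where $W\geq0$ is smooth with bounded gradient,
  vanishes near the support of $m$, and grows linearly at infinity. By the
  Frostman conditions, see \citet[Ch.~I]{SaffTotik}, $m$ is the minimizer of
  $m'\mapsto\int Q\dd m'+\Co(m')$ among probability measures, and the minimum is
  $-\Co(m)$.

  For $N\geq1$, let $P_k$ be the monic orthogonal polynomials for the weight
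  $\e^{-NQ}$, and let $h_k=\int|P_k|^2\e^{-NQ}\dd y$. The gas
  $|V_N|^2\prod_j\e^{-NQ(z_j)}$ has total mass $N!\prod_{k<N}h_k$, and its
  normalized one-particle marginal is
  $m_N=\frac1N\sum_{k<N}h_k^{-1}|P_k|^2\e^{-NQ}$. We use the classical mean-field
  limit for continuous potentials of superlogarithmic growth, see
  \citet{HedenmalmMakarov}: as $N\to\infty$,
  \begin{equation}\label{eq:meanfield}
    m_N\to m\text{ weakly}\quad\text{and}\quad
    \frac1{N^2}\sum_{k<N}\log h_k\to\Co(m).
  \end{equation}
  We also have
  \begin{equation}\label{eq:hN}
    \limsup_{N\to\infty}\frac1N\log h_N\leq0.
  \end{equation}
  Indeed, choose monic polynomials $q_N$ of degree $N$, with zeros in the support
  of $m$, whose empirical measures of zeros converge to $m$. Truncating the
  logarithm from below, and using that the density of $m$ is bounded, we get
  $\frac1N\log|q_N|\leq U+o(1)$ uniformly on $\C$. Hence
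  $h_N\leq\int|q_N|^2\e^{-NQ}\leq\e^{o(N)}\int\e^{-W}$.

  \emph{Step 2: an inequality for each degree.} By integration by parts and
  orthogonality,
  \[
    N\int\partial Q\,P_k\overline{P_{k-1}}\,\e^{-NQ}\dd y
    =\int P_k'\overline{P_{k-1}}\,\e^{-NQ}\dd y=kh_{k-1}.
  \]
  Let $x_k=kh_{k-1}/(Nh_k)$. The Cauchy--Schwarz inequality gives
  \[
    \frac1{h_{k-1}}\int|\partial Q|^2|P_{k-1}|^2\e^{-NQ}\dd y
    \geq\frac kNx_k\geq\frac kN(1+\log x_k).
  \]
  Averaging over $1\leq k\leq N$ and summing by parts, we obtain
  \[
    \int|\partial Q|^2\dd m_N\geq
    \frac1{N^2}\sum_{k=1}^Nk\Bigl(1+\log\frac kN\Bigr)
    +\frac1{N^2}\sum_{k<N}\log h_k-\frac1N\log h_N.
  \]
  The first term on the right tends to $\int_0^1x(1+\log x)\dd x=1/4$. The
  function $|\partial Q|^2$ is bounded and continuous, and it equals $|\Ca m|^2$
  on the support of $m$. So \eqref{eq:meanfield} and \eqref{eq:hN} give
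  \eqref{eq:stam}.
\end{proof}

Both sides of \eqref{eq:stam} are invariant under translations and rotations, so
for the equality cases we may take $m$ to be the image of $m_0$ by
$y\mapsto y+\tau\bar y$ with $0\leq\tau<1$. The mean of
$\log|1+\tau\e^{\mathrm{i}t}|$ over $t$ is zero, hence $\Co(m)=\Co(m_0)=1/4$. On the
ellipse, $\Ca m(y)=(\bar y-\tau y)/(1-\tau^2)$, that is,
$\Ca m(y+\tau\bar y)=\bar y$ for $|y|\leq1$. Thus $\int|\Ca m|^2\dd m=1/2$.\qed

\section{Proof of Corollary \ref{co:mixing}}\label{se:mixing}

We work in the dilated variables of Section \ref{se:main}, where \eqref{eq:sde}
becomes $\mathrm{d}Z=\sqrt2\dd B-\nabla\Phi(Z)\dd t$. Neither $Z$ nor the
Brownian motion $\omega=z+\sqrt2B$ leaves $\C^n_{\neq}$. By the Girsanov theorem
and the It\^o formula, the law of $Z$ on $[0,1]$ has density
\[
  \sqrt{\frac{\mu(\omega_1)}{\mu(z)}}
  \exp\Bigl(2n-\int_0^1\sum_j|F_j(\omega_s)|^2\dd s\Bigr)
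\]
with respect to the law of $\omega$. The density of $\omega_1$ is at most $1$.
Therefore the density $f$ of $Z_1$ with respect to $\mu$ satisfies
$\int f^2\dd\mu\leq\e^{4n}/\mu(z)$. By the Jensen inequality,
$\Ent_\mu(f)\leq4n+\log(1/\mu(z))$, and symmetrization does not increase the
entropy. In the original variables, $\mu(z)$ is $n^{-n}\varphi_n(z)$, which gives
the stated bound at $t=1$.

The semigroup preserves symmetric densities. On these, the logarithmic Sobolev
inequality implies that the entropy decays at least like $\e^{-4t/C_n}$, see
\citet[Ch.~5]{BakryGentilLedoux}. The Pinsker inequality and Theorem
\ref{th:main} complete the proof.\qed

\appendix

\section{Two planar Sobolev estimates}

\begin{lemma}\label{le:sobolev}
  Let $f\in H^1(\C)$.
  \begin{enumerate}
  \item If $0<a\leq L$ and $f_a$ is the mean of $f$ on $B(y,a)$, then
    \[
      \frac1{L^2}\int_{B(y,L)}|f|^2\lesssim
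      |f_a|^2+\Bigl(1+\log\frac La\Bigr)\int_{B(y,L)}|\nabla f|^2.
    \]
  \item If $\mathcal A$ is an annulus of width $4L$ and $\delta>0$, then
    $\int_{\mathcal A}|f|^2\leq\delta\int|f|^2+16\delta^{-1}L^2\int|\nabla f|^2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By the Cauchy--Schwarz inequality, the means of $f$ on two circles with center
  $y$ and radii $r<r'\leq L$ differ by at most
  $(\frac1{2\pi}\log\frac{r'}r\int_{B(y,L)}|\nabla f|^2)^{1/2}$. Averaging over
  the radii bounds $|f_a-f_L|$, and the Poincar\'e inequality on $B(y,L)$ gives
  (1). For (2), on each ray from the center of $\mathcal A$ we have
  $r|f(r)|^2\leq2\int_r^\infty|f||\nabla f|\,s\dd s$. Integration over
  $\mathcal A$ gives $\int_{\mathcal A}|f|^2\leq8L\int|f||\nabla f|$.
\end{proof}

\end{document}
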